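\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage,titlesec}

\def\bC{{\bf C}}
\def\bQ{{\bf Q}}
\def\bT{{\bf T}}
\def\bZ{{\bf Z}}
\def\cD{{\cal D}}
\def\cE{{\cal E}}
\def\DC{{\rm DC}}
\def\id{{\rm id}}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\titleformat{\section}{\normalfont\bfseries}{\S\thesection.}{1em}{}

\begin{document}

\centerline{\bf Cremer Points without Small Cycles for Complex H\'enon Maps}
\bigskip

\setcounter{section}{-1}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\section{Introduction}

An irrationally indifferent fixed point in one complex variable may fail to be linearizable, and for polynomials this failure has a visible cause. Take $p_\lambda(z)=\lambda z+z^2$, where $|\lambda|=1$ and $\lambda$ is not a root of unity. The origin is a {\sl Cremer point} if $p_\lambda$ is not linearizable there. A fixed point has {\sl small cycles} if each of its neighborhoods contains a whole periodic orbit other than the point itself.

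\begin{theorem*}[{[Y]}]
If the origin is a Cremer point of $p_\lambda$, then it has small cycles.
\end{theorem*}

This is not a local fact, since P\'erez-Marco [PM1] constructed Cremer germs without small cycles. In the same paper he extended Yoccoz's theorem to generic polynomials. The assertion that it holds for all polynomials and rational maps is known as P\'erez-Marco's conjecture, and the recent preprints [DLZ] and [R] treat the problem in this generality.

Here we ask whether the same is true for polynomial automorphisms of $\bC^2$. Let $\bT$ be the unit circle. A fixed point is {\sl elliptic} if its multipliers $\lambda,\mu$ lie in $\bT$, and {\sl non-resonant} if $\lambda^j\mu^k\ne1$ for all $(j,k)\in\bZ^2-\{0\}$. A {\sl Cremer point} is a non-resonant elliptic fixed point which is not holomorphically linearizable. The answer is negative, and counterexamples occur near every nonlinear automorphism with an elliptic fixed point.

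\begin{thmA}
(i) For a dense set of $(\lambda,\mu)\in\bT^2$, the origin is a Cremer point without small cycles of the quadratic H\'enon map
$$(x,y)\mapsto\big((\lambda+\mu)x+x^2-\lambda\mu y,\ x\big).\eqno(0.1)$$
(ii) Every polynomial automorphism of $\bC^2$ of degree $d\ge2$ with an elliptic fixed point is a limit of polynomial automorphisms of degree $d$ having a Cremer point without small cycles.
\end{thmA}

For germs in two variables such examples are easy to find. The map $(\lambda x,\ \mu y+\sum_{n\ge2}x^n)$ has no small cycles because its first coordinate is an irrational rotation, and it is not linearizable when $\mu$ is well enough approximated by powers of $\lambda$. A H\'enon map has no such triangular form. Moreover, in (0.1) the multipliers are the only parameters, so there is no freedom to prescribe Taylor coefficients.

Earlier work in two variables goes in other directions. Divergence of the linearization in polynomial families is studied in [PM2]. For dissipative H\'enon maps only one multiplier can be neutral, and the local dynamics was reduced to one variable in [FLRT] and [LRT]; we do not treat that case. For the conservative case see [B] and [K]. Buff asks in [XH] about small cycles at a fixed point whose multipliers are roots of unity. We know of no previous example of a polynomial automorphism of $\bC^2$ with a Cremer point without small cycles.

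Theorem A comes from a description of all the orbits which stay near the fixed point. Let $g:\bC^2\to\bC^2$ be a polynomial map with $g(O)=O$ and $Dg(O)=I$, where $O$ is the origin. For $\alpha=(\lambda,\mu)$ we put
$$f_\alpha=L_\alpha\circ g,\qquad L_\alpha(x,y)=(\lambda x,\mu y).$$
The basic example is
$$g_0(x,y)=\big(x+(x+y)^2,\ y-(x+y)^2\big),\eqno(0.2)$$
for which $f_\alpha$ is linearly conjugate to (0.1) when $\lambda\ne\mu$. In \S1 we define what it means for $g$ to be {\sl nondegenerate}, and we attach to such a $g$ a countable set $\cE\subset\bT$ of exceptional multipliers. Proposition 1.1 says that $g_0$ is nondegenerate and that its exceptional multipliers are algebraic numbers. Let $\cD$ be the set of $\lambda\in\bT$ with $\inf_{n\ge1}n^2|\lambda^n-1|>0$. It has full measure.

\begin{thm1}
Let $g$ be nondegenerate and let $\lambda\in\cD-\cE$. For a dense set of $\mu\in\bT$, the pair $\alpha=(\lambda,\mu)$ is non-resonant, the number $\mu$ is Diophantine, and the following holds. There are a compact neighborhood $B$ of $O$ and a holomorphic embedding $\psi$ of a closed disk $\{|y|\le\rho\}$, with $\psi(0)=O$ and $f_\alpha(\psi(y))=\psi(\mu y)$, such that every point whose forward orbit stays in $B$ lies in the image of $\psi$. In particular, $O$ is a Cremer point without small cycles.
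\end{thm1}

For the map (0.1) we may take $\lambda=e^{\pi i(\sqrt5-1)}$, which is transcendental by the Gelfond--Schneider theorem. In Theorem 1 the only orbits which remain near the Cremer point are those of a single Siegel disk. This disk can be destroyed too, without creating small cycles.

\begin{thm2}
Let $g$ be nondegenerate. For a dense set of $\alpha\in\bT^2$, the point $O$ is a Cremer point of $f_\alpha$ without small cycles, and there is no nonconstant holomorphic germ $\psi:(\bC,0)\to(\bC^2,O)$ satisfying $f_\alpha(\psi(z))=\psi(\omega z)$ for some $\omega\in\bC$.
\end{thm2}

These results concern periodic orbits which lie entirely near $O$. They say nothing about periodic points near $O$ whose orbits leave $B$. The parameters in Theorem A(i) are necessarily exceptional: by Proposition 5.1, a residual set of parameters does have small cycles.

\medskip
\noindent{\bf Proof of Theorem A.} Part (i) is Theorem 1 for $g_0$.

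For (ii), let $F$ be the automorphism, and put the fixed point at $O$. By Jung's theorem in the form given in [FM], $F$ is a composition of affine maps and shears $(x+p(y),y)$, where the shears have degrees $d_1,\dots,d_r\ge2$ and $d_1\cdots d_r=d$. Insert translations so that each factor fixes $O$, and move all linear parts to the left. This gives $F=A\circ g$ with $A=DF(O)$ and
$$g=g_1\circ\cdots\circ g_r,\qquad g_j(z)=z+p_j\big(\det(v_j,z)\big)\,v_j .$$
Here $v_j\in\bC^2$, and $p_j$ is a polynomial of degree at most $d_j$ with $p_j(0)=p_j'(0)=0$. This form is preserved by linear changes of coordinates. After a small change of $A$ we may assume that $A$ is diagonal, with entries in $\bT$.

The data $(v_j,p_j)$ range over a vector space, and each choice gives an automorphism of degree at most $d$. One choice gives $g_0$. By the definition in \S1, the degenerate choices therefore form a countable union of proper algebraic subsets. So a small change makes $g$ nondegenerate, and Theorem 1 lets us replace $A$ by an arbitrarily close $L_\alpha$. Small changes cannot lower the degree. \qed

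\medskip
The construction passes close to an infinite sequence of resonances $\mu=\lambda^a$. At such a resonance only one monomial is resonant, and it acts as a shear which pushes points out of $B$, parallel to the $y$-axis. When $\mu$ is moved slightly off the resonance, the shear wins for large $|x|$ and the detuning wins for small $|x|$. The main point, proved in Theorem 4.1, is that nothing survives between these two regimes: every orbit which is not pushed out lies in the new, much thinner, linearization domain.

Several ingredients are borrowed. The Newton scheme of \S2 is the classical one (see [Z]), except that we stop it when the resonant term becomes dominant. Controlling the size of a linearization domain by the distance to a resonance is an idea from [ABC]. Successive resonances are used to produce instability in [PM1] and [F]. In Lemma 1.2 we follow a long orbit in a coordinate which satisfies its functional equation up to a summable error, as is done with the almost Fatou coordinates of [BSU].

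\section{Resonances and the shear model.}

We write $z=(x,y)$ and $|z|=\max(|x|,|y|)$, and $\Delta$ is the open unit bidisk. We look for an invariant curve tangent to the $x$-axis, in the form of a formal series
$$\psi^\alpha(\xi)=\sum_{n\ge1}\psi_n\xi^n,\qquad\psi_1=(1,0),\qquad f_\alpha(\psi^\alpha(\xi))=\psi^\alpha(\lambda\xi).\eqno(1.1)$$
At order $n\ge2$ this equation reads $(\lambda^nI-L_\alpha)\psi_n=L_\alpha Q_n$, where $Q_n$ is a polynomial in $\psi_1,\dots,\psi_{n-1}$ and the coefficients of $g$. If $\alpha$ is non-resonant there is a unique solution, and each $\psi_n$ depends continuously on the multipliers near $\alpha$.

Now let $\mu=\lambda^a$, where $a\ge2$ and $\lambda\in\bT$ is not a root of unity. The equation can be solved uniquely for $n<a$. It can be solved for $n=a$ exactly when the second component of $Q_a$ vanishes. We call this component $c_a(\lambda)$. It is a polynomial in the coefficients of $g$, with coefficients in $\bQ(\lambda)$. Clearly
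$$c_a(\lambda)\ne0\quad\Longrightarrow\quad f_{(\lambda,\lambda^a)}\hbox{ is not linearizable at }O.\eqno(1.2)$$
Exchanging the two coordinates defines $\tilde c_a$ in the same way. We say that $g$ is {\sl nondegenerate} if none of the rational functions $c_a,\tilde c_a$, $a\ge2$, vanishes identically. In that case $\cE$ denotes the countable set made up of their zeros on $\bT$ and the roots of unity.

\begin{proposition}
For $g=g_0$ and $\lambda\neq\mu$, the map $f_\alpha$ is linearly conjugate to (0.1). The map $g_0$ is nondegenerate, and $\cE$ consists of algebraic numbers.
\end{proposition}

\noindent{\it Proof.} Let $X=(\lambda-\mu)(x+y)$. Since $X\circ g_0=X$, we have $X\circ f_\alpha^{-1}=(\lambda-\mu)(x/\lambda+y/\mu)$, and so
$$X\circ f_\alpha+\lambda\mu\,X\circ f_\alpha^{-1}=(\lambda+\mu)X+X^2 .$$
In the linear coordinates $(X,X\circ f_\alpha^{-1})$ this is (0.1).

Suppose that $\mu=\lambda^a$ and $c_a(\lambda)=0$, so that (1.1) has a solution modulo $\xi^{a+1}$. After rescaling $\xi$, we may write $X\circ\psi^\alpha=\sum u_n\xi^n$ with $u_1=1$. The identity above gives
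$$(\lambda^n-\lambda)(1-\lambda^{a-n})\,u_n=\sum_{i+j=n}u_iu_j,\qquad2\le n\le a.$$
For $n<a$ these equations define $u_n$ as an element of $\bQ(\lambda)$, and the factor on the left is $-\lambda(1+O(\lambda))$ as $\lambda\to0$. By induction $u_n=(-\lambda)^{1-n}(C_{n-1}+O(\lambda))$, where the $C_n>0$ are the Catalan numbers. Thus
$$\sum_{i+j=a}u_iu_j=(-\lambda)^{2-a}\big(C_{a-1}+O(\lambda)\big)$$
is a nonzero element of $\bQ(\lambda)$. By the equation for $n=a$, our $\lambda$ is one of its zeros, so $\lambda$ is algebraic. The same holds for $\tilde c_a$, because $g_0$ commutes with $(x,y)\mapsto(-y,-x)$. \qed

\medskip
The model for the dynamics near the resonance is
$$N(x,y)=(\lambda x,\ \mu y+\zeta x^a),\qquad\lambda\in\bT,\quad\mu=\lambda^ae^{i\theta},\quad0<\theta<1.$$
We put
$$b={\zeta\over\lambda^a-\mu},\qquad Y(x,y)=y-bx^a,\qquad S(x,Y)=(x,\ Y+bx^a).\eqno(1.3)$$
Then $Y\circ N=\mu Y$, which is to say $N\circ S=S\circ L_\alpha$. Along an orbit, the two summands of $y=Y+bx^a$ turn at slightly different speeds, so sooner or later they point in the same direction.

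\begin{lemma}
Let $z_n=(x_n,y_n)$, $n\ge0$, satisfy $|x_n|\le1$, $|y_n|\le\rho$ and $|z_{n+1}-N(z_n)|\le\epsilon$. Then
$$\big(|Y(z_0)|+|bx_0^a|\big)\cos\theta\ \le\ \rho+4\pi(1+a|b|)\,\epsilon/\theta .$$
\end{lemma}

\noindent{\it Proof.} We have $|x_n-\lambda^nx_0|\le n\epsilon$. On $\{|x|\le1\}$ the function $Y$ has Lipschitz constant at most $1+a|b|$, so $|Y(z_n)-\mu^nY(z_0)|\le n(1+a|b|)\epsilon$. Hence
$$\big|y_n-\lambda^{an}\big(e^{in\theta}Y(z_0)+bx_0^a\big)\big|\le2n(1+a|b|)\epsilon .$$
For some $n$ with $0\le n\le2\pi/\theta$, the arguments of $e^{in\theta}Y(z_0)$ and $bx_0^a$ differ by at most $\theta$. (If one of these numbers is zero, take $n=0$.) Their sum then has modulus at least $(|Y(z_0)|+|bx_0^a|)\cos\theta$. \qed

\section{Normal forms with one resonant term.}

Write $\alpha=(\alpha_1,\alpha_2)=(\lambda,\mu)\in\bT^2$. For a pair $m=(j,k)$ of nonnegative integers put $|m|=j+k$ and $\alpha^m=\lambda^j\mu^k$. The {\sl divisors} of $\alpha$ are the numbers $\alpha^m-\alpha_i$ with $i\in\{1,2\}$ and $|m|\ge2$. For $0<\gamma\le1$ and $\tau\ge1$, we write $\alpha\in\DC(\gamma,\tau)$ if
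$$|\alpha^m-\alpha_i|\ge\gamma|m|^{-\tau}$$
for all of them, and we then call the pair $\alpha$ {\sl Diophantine}. We write $\alpha\in\DC_a(\gamma,\tau)$ if the inequality holds with the possible exception of $i=2$, $m=(a,0)$, that is, of the divisor $\lambda^a-\mu$.

A {\sl chart} is an injective holomorphic map $h$, defined on a neighborhood of $O$, with $h(O)=O$ and $Dh(O)=I$. We say that $f$ {\sl reads as $G$ on $V$} in the chart $h$ if $V$ and $G(V)$ lie in the domain of $h$ and $f\circ h=h\circ G$ on $V$. Changes of chart may be composed in the obvious way.

A {\sl model domain} is a convex open set $\Omega$ which is invariant under all $L_\alpha$, $\alpha\in\bT^2$, and satisfies $w\Delta\subset\Omega\subset\Delta$ for some $w>0$. Fix one, and put $\|P\|_s=\sup_{s\Omega}|P|$ for $1/2\le s\le1$. By convexity $(s-\sigma)\Omega+\sigma w\Delta\subset s\Omega$, which gives the Cauchy estimate
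$$\|DP\|_{s-\sigma}\le\|P\|_s/(w\sigma).$$
The letter $P$ will always denote a holomorphic map to $\bC^2$ with no constant or linear terms. By averaging over $\bT^2$, each monomial of $P$ has norm at most $\|P\|_s$. We write $[P]$ for the term of $P$ of the form $(0,\zeta x^a)$, and the letter $Z$ will always denote a map of this form.

\begin{lemma}
There is a constant $C=C(\tau,w)$ with the following property. Let $\alpha\in\DC_a(\gamma,\tau)$, let $1/2\le s-\sigma<s\le1$, and put $\nu=\tau+3$ and $M=C\gamma^{-1}\sigma^{-\nu}$. Let $G=L_\alpha+Z+P$ on $s\Omega$, and suppose that $\epsilon=\|Z\|_s+\|P\|_s$ satisfies $M\epsilon\le1$. Then there is a chart $H=\id+u:(s-\sigma/2)\Omega\to s\Omega$, with $|u|$ and $|Du|$ at most $M\|P\|_s$, in which $G$ reads on $(s-\sigma)\Omega$ as
$$L_\alpha+Z+[P]+P_+,\qquad\|P_+\|_{s-\sigma}\le M\epsilon\|P\|_s .$$
If $\alpha\in\DC(\gamma,\tau)$ and $Z=0$, the same holds with the term $[P]$ omitted.
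\end{lemma}

\noindent{\it Proof.} Write $L=L_\alpha$. Divide each monomial of $P-[P]$ by its divisor. This gives $u$ with $u\circ L-Lu=P-[P]$, and
$$\|u\|_{s-\sigma/4}\le\gamma^{-1}\|P\|_s\sum_{n\ge2}(n+1)n^\tau e^{-n\sigma/4}\le C_1\gamma^{-1}\sigma^{-\tau-2}\|P\|_s,$$
where $C_1=C_1(\tau)\ge1$. Take $C=12C_1/w$. Then
$$\|u\|_{s-\sigma/4}\le{w\sigma\over12}M\|P\|_s\le{w\sigma\over12},\qquad\|Du\|_{s-\sigma/2}\le{M\|P\|_s\over3}\le{1\over3},\qquad\epsilon\le{w\sigma\over12}.$$
So $H$ is injective on the convex set $(s-\sigma/2)\Omega$ and maps it into $s\Omega$.

Let $z\in(s-\sigma)\Omega$, and put $Q=Z+P$ and $z'=Lz+Z(z)+[P](z)$, so that $|z'-Lz|\le\epsilon$. The equation for $u$ gives
$$e:=G(H(z))-H(z')=\big(Q(z+u(z))-Q(z)\big)+\big(u(Lz)-u(z')\big).$$
Both segments involved lie in $(s-\sigma/2)\Omega$, where $|DQ|\le2\epsilon/(w\sigma)$. Hence $|e|\le{1\over2}M\epsilon\|P\|_s\le\epsilon/2$. If $|v|\le2|e|$, then $z'+v$ is within $2\epsilon$ of $Lz$, so it lies in $(s-\sigma/2)\Omega$. Thus $v\mapsto e-u(z'+v)+u(z')$ is a contraction of $\{|v|\le2|e|\}$. Its fixed point $v=P_+(z)$ satisfies $H(z'+v)=G(H(z))$. It is holomorphic in $z$ and has no constant or linear terms.

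For the last statement, divide all the monomials of $P$ by their divisors, and replace $[P]$ by $0$ throughout. \qed

\medskip
We now iterate. We have no lower bound for the resonant coefficient, so we do not fix the number of steps in advance. We continue until the resonant term is larger than the error.

\begin{proposition}
There is $c=c(\tau,w)>0$ with the following property. Let $\alpha\in\DC_a(\gamma,\tau)$ and $0<\sigma\le1/2$, and let $G=L_\alpha+P$ on $\Omega$, where $\|P\|_1\le\epsilon$ and $0<\epsilon\le c(\gamma\sigma^\nu)^4$. Then there is a chart $H$ with values in $\Omega$, satisfying $|H-\id|\le\sqrt\epsilon$ and $|DH-I|\le1/2$, in which one of the following holds.
\begin{enumerate}
\item[(i)] $G$ reads as $L_\alpha$ on $(1-\sigma)\Omega$.
\item[(ii)] For some $s\in(1-\sigma,1)$, $G$ reads as $L_\alpha+Z+P'$ on $s\Omega$, where $\delta=\|Z\|_s$ satisfies
$$0<\delta\le\exp(-\sigma a^{1/4}/2),\qquad\|P'\|_s\le2\epsilon^{1/4}\delta .$$
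\end{enumerate}
If $\alpha\in\DC(\gamma,\tau)$, we can arrange that (i) holds.
\end{proposition}

\noindent{\it Proof.} Put $\epsilon_j=\epsilon^{(3/2)^j}$, $\sigma_j=2^{-j-1}\sigma$, $s_0=1$, $s_{j+1}=s_j-\sigma_j$ and $M_j=C\gamma^{-1}\sigma_j^{-\nu}$. For small $c$ we have $M_0\le\epsilon^{-1/4}$ and $2^\nu\le\epsilon^{-1/8}$. By induction $M_j\le\epsilon_j^{-1/4}$ for all $j$.

Suppose that $G$ reads as $L_\alpha+P_j$ on $s_j\Omega$, with $\|P_j\|_{s_j}\le\epsilon_j$. Lemma 2.1, with $Z=0$, gives a chart $\id+u_j$ with $|u_j|,|Du_j|\le\epsilon_j^{3/4}$. In it the map reads on $s_{j+1}\Omega$ as $L_\alpha+[P_j]+P_+$, where
$$\|P_+\|_{s_{j+1}}\le\epsilon_j^{7/4}\le\epsilon^{1/4}\epsilon_{j+1}\le\epsilon_{j+1}/2 .$$
Let $\delta_j=\|[P_j]\|_{s_{j+1}}$. If $\delta_j\le\epsilon_{j+1}/2$, we continue with $P_{j+1}=[P_j]+P_+$. Otherwise we stop. Since $\sum\epsilon_j^{3/4}\le2\epsilon^{3/4}\le\sqrt\epsilon$, all the composite charts satisfy the bounds required of $H$.

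If we never stop, the composite charts converge uniformly on $(1-\sigma)\Omega$. The limit is injective because $|DH-I|\le1/2$ on a convex set, and we have (i). If $\alpha\in\DC(\gamma,\tau)$, we use the last statement of Lemma 2.1 at each step, and so we never stop.

If we stop at step $j$, we take $s=s_{j+1}$, $Z=[P_j]$ and $P'=P_+$. Then $\delta>\epsilon_{j+1}/2$, which gives the bound on $P'$. Since $Z$ is homogeneous of degree $a$, we also have $\delta\le\epsilon_je^{-a\sigma_j}$. If $2^j\le\sqrt a$, then $a\sigma_j\ge\sigma\sqrt a/2$. If $2^j>\sqrt a$, then $(3/2)^j>a^{1/4}$, and so $\epsilon_j\le\exp(-a^{1/4})$. In both cases the upper bound on $\delta$ follows. \qed

\medskip
Applying the Diophantine case to $r^{-1}f_\alpha(rz)$ with $r$ small, we recover Siegel's theorem: $f_\alpha$ is linearizable at $O$ when $\alpha$ is Diophantine.

\section{Choice of the multipliers.}

We need to move from a Diophantine pair to a resonance, and then off the resonance, with bounds on all the other divisors which do not depend on $a$.

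\begin{lemma}
Let $(\lambda,\mu)$ be Diophantine. There are $\gamma$, $\tau$ and infinitely many integers $a\ge2$ such that $|\lambda^a-\mu|\le20/a$ and $(\lambda,\lambda^a)\in\DC_a(\gamma,\tau)$.
\end{lemma}

\noindent{\it Proof.} If $\vartheta$ is irrational and $\varphi$ is real, there are infinitely many $a\ge1$ with ${\rm dist}(a\vartheta-\varphi,\bZ)<3/a$ ([HW, Theorem 440]). This gives infinitely many $a$ satisfying the first inequality.

Let $(\lambda,\mu)\in\DC(\gamma_0,\tau_0)$, and consider a divisor with $m=(j,k)$ and $|m|=n$. Replacing $\mu$ by $\lambda^a$ changes it by at most $40n/a$. If $n^{\tau_0+1}\le\gamma_0a/80$, its modulus is therefore still at least $\gamma_0n^{-\tau_0}/2$.

Otherwise $a<80n^{\tau_0+1}/\gamma_0$. The new divisor has modulus $|\lambda^l-1|$, where $l=j+ak-1$ or $l=j+ak-a$. We have $|l|\le an$, and $l=0$ only for the excepted divisor. For the others,
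$$|\lambda^l-1|=|\lambda^{|l|+1}-\lambda|\ge\gamma_0(2an)^{-\tau_0}\ge\gamma n^{-\tau_0(\tau_0+2)},$$
with $\gamma$ independent of $a$. \qed

\medskip
In the next two proofs we use the following fact. If $\omega\in\bT$ and $l$ is a nonzero integer, then the set of $\theta\in[0,2\pi]$ with $|\omega e^{il\theta}-1|<\epsilon$ has measure at most $\pi\epsilon$.

\begin{lemma}
Let $(\lambda,\lambda^a)\in\DC_a(\gamma,\tau)$ and $\tau'=2\tau+4$. For small $t>0$ and all $\theta\in[t,2t]$ outside a set of measure $O(t^2)$, the pair $(\lambda,\lambda^ae^{i\theta})$ belongs to $\DC_a(\gamma/2,\tau')$ and to $\DC(t/2,\tau')$. The threshold for $t$ and the implied constant depend only on $\gamma$ and $\tau$.
\end{lemma}

\noindent{\it Proof.} A divisor with $|m|=n$ differs from its value at $\theta=0$ by at most $4nt$. This takes care of $n\le n_0:=(\gamma/8t)^{1/(\tau+1)}$. For $n>n_0$, each of the $2(n+1)$ divisors has modulus $|\omega e^{il\theta}-1|$ for some $\omega\in\bT$ and $l\in\bZ$. If $l=0$, this does not depend on $\theta$. If $l\ne0$, we discard the $\theta$ for which it is less than $n^{-\tau'}$. The total measure discarded is $O(n_0^{2-\tau'})=O(t^2)$. Finally, the excepted divisor has modulus $2\sin(\theta/2)\ge t/2$. \qed

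\medskip
The last lemma serves only to make $\mu$ Diophantine in Theorem 1. We put
$$\kappa(\mu)=\inf_{n\ge1}n^{23}|\mu^n-1|\ \le\ 2.$$

\begin{lemma}
Let $\lambda,\mu\in\cD$ and $\eta>0$. Suppose that $a$ is sufficiently large, $|\lambda^a-\mu|\le20/a$, and $0<t\le1/a$. Then $\kappa(\lambda^ae^{i\theta})\ge\kappa(\mu)-\eta$ for all $\theta\in[t,2t]$ outside a set of measure $O(t^2)$, where the constant does not depend on $a$.
\end{lemma}

\noindent{\it Proof.} Put $\mu'=\lambda^ae^{i\theta}$, and choose $\gamma_1>0$ so that $|\lambda^n-1|$ and $|\mu^n-1|$ are at least $\gamma_1n^{-2}$ for all $n\ge1$. For $n\le a^{1/4}$ we have $|\mu'^n-\mu^n|\le22n/a\le22a^{-1/4}n^{-2}$, and so
$$|\mu'^n-1|\ge(1-22a^{-1/4}/\gamma_1)\,|\mu^n-1|.$$
For $a^{1/4}<n\le n_1:=(\gamma_1/4t)^{1/11}$ and large $a$ we have
$$|\mu'^n-1|\ge\gamma_1(an)^{-2}-2nt\ge\gamma_1n^{-10}/2\ge2n^{-23}.$$
For $n>n_1$ we discard the $\theta$ with $|\mu'^n-1|<2n^{-23}$. Their total measure is $O(n_1^{-22})=O(t^2)$. \qed

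\section{Passing close to a resonance.}

Fix a compact neighborhood $B$ of $O$, and define
$$\Lambda(\alpha)=\{p\in B:\ f_\alpha^n(p)\in B\hbox{ for all }n\ge0\}.$$
This set is compact and forward invariant. It is upper semicontinuous in $\alpha$: if $\alpha_j\to\alpha$ and $p_j\in\Lambda(\alpha_j)$, then every limit point of $(p_j)$ lies in $\Lambda(\alpha)$.

We say that $\alpha$ is {\sl tame} if it is Diophantine and there are a model domain $\Omega$ and a chart $h:\Omega\to\bC^2$ such that
$$f_\alpha\circ h=h\circ L_\alpha\quad\hbox{and}\quad\Lambda(\alpha)\subset h(\Omega).$$
In this case $O$ is the only periodic orbit contained in $B$, since $L_\alpha$ has no other periodic point. The set $h^{-1}(\Lambda(\alpha))$ is compact in $\Omega$, and $\Omega$ contains its own projection to the $y$-axis. So there are $0<\rho<\rho'$ with
$$\Lambda(\alpha)\subset h\big(\Omega\cap\{|y|<\rho\}\big),\qquad\{0\}\times\{|y|\le\rho'\}\subset\Omega .\eqno(4.1)$$

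\begin{theorem}
Let $g$ be nondegenerate. Let $\alpha=(\lambda,\mu)$ be tame with $\lambda\notin\cE$, and let $h,\Omega,\rho,\rho'$ satisfy (4.1). Let $\eta>0$, and let a subset of $\bT$ of measure zero be given. Then there is $\mu'$ outside this subset, with $|\mu'-\mu|<\eta$, such that:
\begin{enumerate}
\item[(i)] $\alpha'=(\lambda,\mu')$ is tame, with a chart $h':\Omega'\to\bC^2$ satisfying (4.1) for the same $\rho$ and $\rho'$;
\item[(ii)] $|h'(0,y)-h(0,y)|<\eta$ for $|y|\le\rho'$;
\item[(iii)] $\Lambda(\alpha')$ lies in the open $\eta$-neighborhood of the disk $\{h(0,y):|y|\le\rho\}$;
\item[(iv)] there is a point $(x_*,0)\in\Omega'$ with $|x_*|<\eta$ and $|h'(x_*,0)|>2|x_*|$;
\item[(v)] if $\lambda,\mu\in\cD$, then $\kappa(\mu')\ge\kappa(\mu)-\eta$.
\end{enumerate}
\end{theorem}

\noindent{\it Proof.} We may assume that $3\eta<|h(0,\rho)|$. Choose $\rho_0<\rho$ and a compact set $K\subset\Omega\cap\{|y|\le\rho_0\}$ whose interior contains $h^{-1}(\Lambda(\alpha))$. Choose $\rho_1>\rho'$ and $0<r<\eta/2$ such that
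$$\Pi=\{|x|\le2r,\ |y|\le\rho_1\}\subset\Omega,\qquad|h(x,y)-h(0,y)|<\eta/2\ \hbox{ on }\Pi .\eqno(4.2)$$
Replacing $\Omega$ by a slightly smaller multiple, we may assume that $h$ is a chart on a neighborhood of $\overline\Omega$. Fix $0<\sigma<1/8$ with $K\cup\Pi\subset(1-3\sigma)\Omega$. For $\beta$ near $\alpha$, the map $G_\beta=h^{-1}\circ f_\beta\circ h$ is defined on $\Omega$ and is uniformly Lipschitz in $\beta$. Its linear part is $L_\beta$, and $G_\alpha=L_\alpha$.

We now let $a\to\infty$ through the integers given by Lemma 3.1. All the constants below are independent of $a$.

\medskip
\noindent{\it Step 1: the exact resonance.} Let $\beta=(\lambda,\lambda^a)$. Then $G_\beta=L_\beta+O(1/a)$, so Proposition 2.2 applies for large $a$. Its case (i) is excluded by (1.2). We obtain a chart $H_1$, with $|H_1-\id|=o(1)$ and $|DH_1-I|\le1/2$, and a number $s_1>1-\sigma$, such that $G_\beta$ reads on $s_1\Omega$ as
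$$L_\beta+Z+P,\qquad Z=(0,\zeta x^a),\qquad\|P\|_{s_1}=o(\delta).$$
Here $\delta=\|Z\|_{s_1}$ is positive and tends to $0$ faster than every power of $1/a$.

\medskip
\noindent{\it Step 2: detuning.} Put $t=|\zeta|r^a/\rho_1$. Since $\Pi\subset s_1\Omega\subset\Delta$, we have $|\zeta|(2r)^a\le\delta\le|\zeta|$. Hence for large $a$
$$\delta r^a\le t\le2^{-a}\delta/\rho_1\le2^{-a}.\eqno(4.3)$$
In particular, $a$ and $r^{-a}$ are bounded by fixed powers of $1/t$. We write $O(t^\infty)$ for a quantity which is $O(t^n)$ for every fixed $n$.

By Lemmas 3.2 and 3.3 we can choose $\theta\in[t,2t]$ so that $\mu'=\lambda^ae^{i\theta}$ avoids the given null set, (v) holds, and
$$\alpha'=(\lambda,\mu')\in\DC_a(\gamma/2,\tau')\cap\DC(t/2,\tau').$$
Note that $\alpha'\to\alpha$ as $a\to\infty$.

Let $z\in(s_1-a^{-2})\Omega$ and $z'=(L_\beta+Z+P)(z)$. Then $G_{\alpha'}(H_1(z))=H_1(z')+O(t)$, and the bidisk of radius $wa^{-2}/2$ about $z'$ lies in $s_1\Omega$. Since $|DH_1-I|\le1/2$, the contraction argument of Lemma 2.1 shows that $G_{\alpha'}(H_1(z))=H_1(z'+O(t))$. Also $L_{\alpha'}-L_\beta=O(t)$ and $t=o(\delta)$. So in the chart $H_1$, the map $G_{\alpha'}$ reads on $(s_1-a^{-2})\Omega$ as $L_{\alpha'}+Z+P_0$, where $P_0$ has norm $\epsilon_0=o(\delta)$.

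\medskip
\noindent{\it Step 3: reduction to the model.} We apply Lemma 2.1 to this map $a$ times in succession, each time reducing $s$ by $a^{-3}$. The constant $M$ of that lemma is bounded by a fixed power of $a$, so $2M\delta\le\delta^{1/2}\le1/2$ for large $a$. By induction, after $j$ steps the map reads as $L_{\alpha'}+Z_j+P_j$, and on the current domain
$$\|P_j\|\le\delta^{j/2}\epsilon_0,\qquad\|Z_j-Z\|\le\sum_{i<j}\delta^{i/2}\epsilon_0\le2\epsilon_0,\qquad\|Z_j\|+\|P_j\|\le2\delta .$$
The final domain is $s_2\Omega$, where $s_2=s_1-2a^{-2}>1-2\sigma$. Since $\|Z\|_{s_2}=(s_2/s_1)^a\delta=(1-o(1))\delta$, we have $Z_a=(0,\zeta'x^a)$ with $\zeta'=(1+o(1))\zeta$. For fixed $n$ and large $a$ we have $\delta^{a/4}\le\delta^n$ and $\delta^{a/4}\le r^{an}$. By (4.3) it follows that $\|P_a\|_{s_2}\le\delta^{a/2}=O(t^\infty)$.

Let $H$ be the composition of $H_1$ with these $a$ charts. Then $|H-\id|=o(1)$, and in the chart $\chi=h\circ H$,
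$$f_{\alpha'}\hbox{ reads on }s_2\Omega\hbox{ as }N+O(t^\infty),\qquad N(x,y)=(\lambda x,\ \mu'y+\zeta'x^a).\eqno(4.4)$$
Define $b$, $Y$ and $S$ for this map $N$ as in (1.3). By the choice of $t$ and $\theta$, for large $a$ we have
$$\rho_1/3\le|b|r^a\le2\rho_1.\eqno(4.5)$$
So $1+a|b|$ is bounded by a fixed power of $1/t$. On $\{|x|\le1\}$ this number is a Lipschitz constant for $S$, for $S^{-1}$, and for the convex function
$$\ell(x,Y)=|Y|+|b||x|^a .$$

\medskip
\noindent{\it Step 4: the orbits which stay in $B$.} By upper semicontinuity, for large $a$ the set $\Lambda(\alpha')$ lies in $h(K_1)$, where $K_1$ is a fixed compact subset of the interior of $K$. We use the following consequence of Brouwer's theorem:
$$\hbox{if }|\Psi-\id|\le\epsilon\hbox{ on }p+\epsilon\overline\Delta\hbox{ and }\Psi\hbox{ is continuous there, then }p\in\Psi(p+\epsilon\overline\Delta).\eqno(4.6)$$
It gives $K_1\subset H(K)$, and so $\Lambda(\alpha')\subset\chi(K)$.

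Let $p\in\Lambda(\alpha')$, and write $f_{\alpha'}^n(p)=\chi(z_n)$ with $z_n\in K$. As $\chi$ is injective, (4.4) gives $z_{n+1}=N(z_n)+O(t^\infty)$. Since $|y|\le\rho_0$ on $K$, Lemma 1.2 shows that
$$\ell(S^{-1}(z_0))\le\rho_0+o(1),\eqno(4.7)$$
uniformly in $p$.

\medskip
\noindent{\it Step 5: the new linearization domain.} Let $W=\{\ell<\rho_1\}$. By (4.5) we have $|x|<2r$ on $W$, and $W$ contains the bidisk of radius $\min(r,\rho_1)/2$. So $W$ is a model domain whose constant $w$ does not depend on $a$, and $S(W)\subset\Pi$. By (4.4), $f_{\alpha'}$ reads on $W$ as $L_{\alpha'}+O(t^\infty)$ in the chart $\chi\circ S$.

We apply the Diophantine case of Proposition 2.2 on $W$, with constants $(t/2,\tau')$ and with $a^{-2}$ in place of $\sigma$. Its smallness condition only asks that the error be below a fixed power of $t$, so it holds for large $a$. We obtain a chart $\Phi=\id+O(t^\infty)$ on $\Omega'=(1-a^{-2})W$ such that
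$$h'=\chi\circ S\circ\Phi$$
satisfies $f_{\alpha'}\circ h'=h'\circ L_{\alpha'}$ on $\Omega'$.

Since $(1-a^{-2})^a\ge1-1/a$, for large $a$ we have $\Omega'\supset\{\ell<(1-1/a)\rho_1\}\supset\{\ell\le\rho'\}$. By (4.6) and (4.7), the point $S^{-1}(z_0)$ of Step 4 is the image under $\Phi$ of a point at which $\ell\le\rho_0+o(1)<\rho$. This proves (i).

For $|y|\le\rho'$ we have $S(\Phi(0,y))=(0,y)+O(t^\infty)$. Together with $H=\id+o(1)$, this gives (ii). By (4.7), the point $z_0$ lies in $S(W)\subset\Pi$. Its second coordinate has modulus at most $\rho_0$, and $p=h(z_0)+o(1)$, so (iii) follows from (4.2).

For (iv), choose $x_*$ with $bx_*^a=\rho$. Then $(x_*,0)\in\Omega'$ and $|x_*|<2r<\eta$, and $h'(x_*,0)=h(x_*,\rho)+o(1)$. By (4.2) this has modulus at least $|h(0,\rho)|-\eta>2\eta$. \qed

\section{Limits of tame parameters.}

\noindent{\it Proof of Theorem 1.} Fix an open arc of $\bT$. Since $\lambda\in\cD$, the Borel--Cantelli lemma shows that $(\lambda,\mu_0)$ is Diophantine for almost every $\mu_0$. Choose such a $\mu_0\in\cD$, and a closed arc $I_0$ inside the given one with $\mu_0$ in its interior. Let $h_0$ linearize $f_{(\lambda,\mu_0)}$ on a small bidisk $\Omega_0$, and let $B\subset h_0(\Omega_0)$ be a compact neighborhood of $O$. Then $(\lambda,\mu_0)$ is tame. Fix $\rho<\rho'$ as in (4.1).

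We construct tame pairs $(\lambda,\mu_n)$ with $\mu_n\in\cD$, charts $h_n$ satisfying (4.1), and nested closed arcs $I_n$ with $\mu_n$ in the interior of $I_n$. Suppose that stage $n$ is done. Choose $0<\eta_n\le2^{-n}$ so small that all points of $\bT$ within $\eta_n$ of $\mu_n$ are interior to $I_n$. Apply Theorem 4.1 with $\eta=\eta_n$, avoiding the null set of those $\mu$ for which $\mu\notin\cD$ or $(\lambda,\mu)$ is resonant. This gives $\mu_{n+1}$ and $h_{n+1}$. By (iii) and upper semicontinuity, there is a closed arc $I_{n+1}\subset I_n$ about $\mu_{n+1}$ such that for all $\mu\in I_{n+1}$:
\begin{enumerate}
\item[(a)] $\Lambda(\lambda,\mu)$ lies in the $\eta_n$-neighborhood of $\{h_n(0,y):|y|\le\rho\}$;
\item[(b)] $\lambda^j\mu^k\ne1$ whenever $0<|j|+|k|\le n$.
\end{enumerate}

The $\mu_n$ converge to a point $\mu\in\bigcap I_n$, and $\alpha=(\lambda,\mu)$ is non-resonant by (b). We may take $\sum\eta_n$ as small as we like. If it is less than $\kappa(\mu_0)/2$, then (v) gives $\kappa(\mu_n)\ge\kappa(\mu_0)/2$ for all $n$. This inequality passes to the limit, so $\mu$ is Diophantine.

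By (ii), the maps $h_n(0,\cdot)$ converge uniformly on $\{|y|\le\rho'\}$ to a map $\psi$ with $\psi(0)=O$ and $f_\alpha(\psi(y))=\psi(\mu y)$. If $\sum\eta_n$ is small, then on $\{|y|\le\rho\}$ the map $\psi$ is $C^1$-close to the embedding $h_0(0,\cdot)$, so it is an embedding there. By (a),
$$\Lambda(\alpha)\subset\psi(\{|y|\le\rho\}).$$
On this disk $f_\alpha$ is an irrational rotation, so $O$ is the only periodic orbit in $B$. If $f_\alpha$ were linearizable at $O$, then $\Lambda(\alpha)$ would contain a neighborhood of $O$, which is not the case. \qed

\medskip
\noindent{\it Proof of Theorem 2.} Fix an open subset of $\bT^2$. In it choose a non-resonant Diophantine pair $\alpha^{(0)}$ with neither entry in $\cE$, and choose $B$ as above so that $\alpha^{(0)}$ is tame. Theorem 4.1 remains true with the two coordinates exchanged. We apply the two versions alternately, with $\eta=\eta_n\le2^{-n}$, choosing $\rho$ and $\rho'$ afresh each time. At each step we keep the new multiplier outside $\cE$ and the new pair non-resonant. This gives tame pairs $\alpha^{(n)}$.

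Suppose that step $n$, which produces $\alpha^{(n+1)}$, changes $\mu$. The Taylor series of $h'(\cdot,0)$ is the series (1.1). If we had $|\psi_k|\le(2\eta_n)^{1-k}$ for all $k$, then $|h'(x_*,0)|\le2|x_*|$, contrary to (iv). So for some $k=k_n\ge2$,
$$|\psi_k|>(2\eta_n)^{1-k}.\eqno(5.1)$$
If step $n$ changes $\lambda$, the same holds for the formal curve tangent to the $y$-axis.

The following conditions hold at $\alpha^{(n+1)}$ and at all nearby parameters: the inequality (5.1) for the appropriate curve; condition (b) above; and the absence of periodic orbits of period at most $n$ in $B-\{O\}$. Only the last needs comment. Suppose that $q\le n$, that $\beta_j\to\alpha^{(n+1)}$, and that $p_j\in\Lambda(\beta_j)$ is fixed by $f_{\beta_j}^q$. Then $p_j\to O$, by tameness and upper semicontinuity. Since $1$ is not an eigenvalue of $L^q_{\alpha^{(n+1)}}$, the implicit function theorem gives $p_j=O$ for large $j$.

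As in the previous proof, we choose nested closed neighborhoods on which these conditions hold, and we take each later $\eta_n$ small enough to stay inside them. The limit $\alpha$ is non-resonant, and $O$ is its only periodic orbit in $B$. Let $\hat h$ be the formal linearization of $f_\alpha$ which is tangent to the identity. By (5.1), both $\hat h(x,0)$ and $\hat h(0,y)$ diverge. In particular $O$ is a Cremer point.

Finally, suppose that $\psi$ is a nonconstant germ with $f_\alpha(\psi(z))=\psi(\omega z)$, and write $\hat h^{-1}\circ\psi=(u,v)$. Then $u(\omega z)=\lambda u(z)$ and $v(\omega z)=\mu v(z)$. If $u$ and $v$ were both nonzero, then $\lambda$ and $\mu$ would both be positive powers of $\omega$, and $\alpha$ would be resonant. Say $v=0$. Then $\lambda=\omega^k$ for some $k\ge1$. So $\omega$ is not a root of unity, and $u=cz^k$ with $c\ne0$. Thus $\psi(z)=\hat h(cz^k,0)$, which diverges. This is a contradiction. \qed

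\medskip
We close by showing that the opposite behavior is the typical one in the sense of Baire.

\begin{proposition}
For a residual set of $(\lambda,\mu)\in\bT^2$, the origin has small cycles for the map (0.1).
\end{proposition}

\noindent{\it Proof.} Write $F$ for the map (0.1). Let $U_n$ be the set of parameters for which $F$ has a periodic orbit in $\{0<|z|<1/n\}$. Each iterate of a H\'enon map has finitely many fixed points ([FM]), and isolated zeros of holomorphic maps $\bC^2\to\bC^2$ persist under perturbation. So $U_n$ is open.

If $\lambda^q=\mu^q=1$, then $O$ is an isolated zero of $F^q-\id$ of multiplicity greater than one. At nearby non-resonant parameters it is a simple zero. So there is another zero close to $O$, and its orbit is close to $O$ as well. Thus $U_n$ is dense, and $\bigcap U_n$ is the required set. \qed

\bigskip
\centerline{\bf References}
\medskip

\begin{enumerate}
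\item[{[ABC]}] A. Avila, X. Buff and A. Ch\'eritat, Siegel disks with smooth boundaries. Acta Math. 193 (2004), 1--30.

\item[{[B]}] E. Bedford, Fatou components for conservative holomorphic surface automorphisms. Available at www.math.stonybrook.edu/\~{}ebedford.

\item[{[BSU]}] E. Bedford, J. Smillie and T. Ueda, Semi-parabolic bifurcations in complex dimension two. Comm. Math. Phys. 350 (2017), 1--29.

\item[{[DLZ]}] D. Dudko, Y. Luo and R. Zhang, Multicritical pseudo-Siegel bounds and the optimality of the Brjuno condition for all neutral polynomials. arXiv:2610.37468.

\item[{[F]}] B. Fayad, Lyapunov unstable elliptic equilibria. arXiv:1809.09059.

\item[{[FLRT]}] T. Firsova, M. Lyubich, R. Radu and R. Tanase, Hedgehogs for neutral dissipative germs of holomorphic diffeomorphisms of $(\bC^2,0)$. arXiv:1611.09342.

\item[{[FM]}] S. Friedland and J. Milnor, Dynamical properties of plane polynomial automorphisms. Ergodic Theory Dynam. Systems 9 (1989), 67--99.

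\item[{[HW]}] G. H. Hardy and E. M. Wright, {\sl An Introduction to the Theory of Numbers}, fifth edition, Oxford University Press, 1979.

\item[{[K]}] R. Krikorian, Existence of exotic rotation domains and Herman rings for quadratic H\'enon maps. arXiv:2511.01044.

\item[{[LRT]}] M. Lyubich, R. Radu and R. Tanase, Hedgehogs in higher dimensions and their applications. arXiv:1611.09840.

\item[{[PM1]}] R. P\'erez-Marco, Sur les dynamiques holomorphes non lin\'earisables et une conjecture de V.~I.~Arnold. Ann. Sci. \'Ecole Norm. Sup. (4) 26 (1993), 565--644.

\item[{[PM2]}] R. P\'erez-Marco, Total convergence or general divergence in small divisors. Comm. Math. Phys. 223 (2001), 451--464.

\item[{[R]}] Brjuno optimality and small cycles for rational maps and meromorphic functions of finite type. Preprint, arXiv:2612.29380.

\item[{[XH]}] J. X\'enelkis de H\'enon, H\'enon maps: a list of open problems. Arnold Math. J. (2024), arXiv:2312.03907.

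\item[{[Y]}] J.-C. Yoccoz, Th\'eor\`eme de Siegel, nombres de Bruno et polyn\^omes quadratiques. Ast\'erisque 231 (1995), 3--88.

\item[{[Z]}] E. Zehnder, A simple proof of a generalization of a theorem by C. L. Siegel. {\sl Geometry and Topology}, Lecture Notes in Math. 597, Springer, 1977, 855--866.
\end{enumerate}

\end{document}
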